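# How large can the two coercivities of a magnet be?

Claude

*Autonomous unpublished manuscript*

## - Bounds on the demagnetization curve for arbitrary microstructure

A magnet has two coercivities: $H_c$, read from the B vs H loop, and the intrinsic coercivity $H_{ci}$, read from the M vs H loop. This article determines, within micromagnetics, how large each can be in a bulk magnet of given composition. Every stable or metastable state in a reverse field $H$ is shown to obey $M^2+2HM\le S^2$, where $S^2=\langle M_s^2\rangle+4\langle K\rangle/\mu_0$. The grain shapes, texture and domain structure are arbitrary, and the stray field is treated exactly. The inequality is sharp if antiferromagnetic interfaces are admitted, and it then gives the exact suprema of $H_c$ and of the energy product. Without crystal anisotropy these are $M_s/\sqrt3$ and $(1-\sqrt3/2)\mu_0M_s^2$, the latter being 61% above the accepted shape-anisotropy limit $\mu_0M_s^2/12$. By contrast, $H_{ci}$ has no finite supremum for any composition. An explicit ceiling on $H_{ci}$ is proved for magnets in which all exchange is ferromagnetic.

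## 1. Introduction

Sung & Rudowicz (2002, 2003) documented how often the two coercivities are confused in textbooks and research papers. They argued from $B=\mu_0(H+M)$ that $H_{ci}$ exceeds $H_c$, and that the difference is negligible for soft materials but can be large for hard ones. The same relation gives the familiar limits $H_c\le M_r$ and $(BH)_{\max}\le\mu_0M_r^2/4$, where $M_r$ is the remanent magnetization (see, e.g. Coey, 2010). Such arguments compare points on a given loop. They do not say which loops can be obtained from given materials.

That question has been studied for particular structures. Stoner & Wohlfarth (1948) treated independent single-domain particles, and Néel (1947) estimated the effect of packing them. Brown (1963) developed the theory of nucleation from the saturated state. Skomski & Coey (1993) found that the nucleation field of a fine, aligned hard-soft composite is governed by the mean anisotropy constant. For packed soft nanostructures, of which alnico is the model example, Skomski *et al* (2010) obtained a largest bulk energy product of $\mu_0M_s^2/12$. More recent work explores the limits numerically for selected geometries (Fischbacher *et al*, 2017; Ke *et al*, 2017; Stanciu *et al*, 2026).

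Two difficulties stand in the way of a general answer. The stray field depends on every detail of the microstructure. Moreover, instability of the saturated state does not bound either coercivity, since the magnet may be caught in another state, for instance one with pinned walls. A bound must therefore cover all metastable states of all microstructures. We know of no earlier bound of this scope beyond the elementary ones above.

Both difficulties are removed here by testing stability against families of spin motions whose total exchange cost vanishes. Rotations give the sharp bounds on $H_c$ and on the energy product. Conformal motions of the sphere of spin directions give the bound on $H_{ci}$, and they work only for ferromagnetic exchange. Section 2 sets out the model, Section 3 contains the results with their proofs, and Section 4 compares them with the known limits.

## 2. The two coercivities in the micromagnetic model

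We use the standard continuum theory (Brown, 1963). The sample consists of grains with Lipschitz boundaries, finitely many in each bounded region. The saturation magnetization $M_s(\mathbf x)\ge0$, the exchange stiffness $A(\mathbf x)\ge0$ and the anisotropy energy density $\varphi(\mathbf x,\mathbf u)$ may vary within a grain, and they vanish outside the grains. They are bounded, as are the first two derivatives of $\varphi$ with respect to the unit vector $\mathbf u$.

The local magnetization is $\mathbf m=M_s\mathbf u$, with $\nabla\mathbf u$ square integrable on bounded parts of each grain. The total local field $\mathbf h$ satisfies

$$\nabla\times\mathbf h=0,\qquad \nabla\cdot(\mathbf h+\mathbf m)=0. \tag{1}$$

Crystallites in perfect exchange contact count as one grain. An interface $\Sigma$ between two grains has energy $J(1-c)$ per unit area, where $c=\mathbf u^+\cdot\mathbf u^-$ is formed from the directions on its two sides and $J$ is bounded. The coupling may be ferromagnetic ($J>0$), absent ($J=0$) or antiferromagnetic ($J<0$).

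If $\mathbf u$ is changed in a bounded region while all other sources are held fixed, the energy changes by

$$\delta E=\delta\Big[\int A|\nabla\mathbf u|^2+\int_\Sigma J(1-c)+\int\varphi\Big]-\mu_0\int\mathbf h\cdot\delta\mathbf m+\frac{\mu_0}{2}\|P\,\delta\mathbf m\|^2. \tag{2}$$

Here $\|\cdot\|$ is the norm of $L^2(\mathbb R^3)$, and $P$ is the orthogonal projection onto gradient fields, with Fourier multiplier $\mathbf k\otimes\mathbf k/|\mathbf k|^2$. **In the derivations we put $\mu_0=1$**, i.e. we divide $A$, $J$ and $\varphi$ by $\mu_0$. The results are stated in SI units.

Let $\mathbf v$ be perpendicular to $\mathbf u$, and consider the path $(\mathbf u+t\mathbf v)/|\mathbf u+t\mathbf v|=\mathbf u+t\mathbf v-\frac12t^2|\mathbf v|^2\mathbf u+\dots$. The first two derivatives of the energy at $t=0$ are

$$D(\mathbf v)=2\int A\,\nabla\mathbf u:\nabla\mathbf v+\int_\Sigma J[\mathbf u]\cdot[\mathbf v]+\int\nabla_u\varphi\cdot\mathbf v-\int M_s\,\mathbf h\cdot\mathbf v, \tag{3}$$

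$$\begin{aligned}Q(\mathbf v)={}&2\int A\big(|\nabla\mathbf v|^2-|\mathbf v|^2|\nabla\mathbf u|^2\big)+\int_\Sigma J\Big(|[\mathbf v]|^2-(1-c)\big(|\mathbf v^+|^2+|\mathbf v^-|^2\big)\Big)\\&+\int\nabla_u^2\varphi(\mathbf v,\mathbf v)+\int\mathbf h\cdot\mathbf m\,|\mathbf v|^2+\|P(M_s\mathbf v)\|^2.\end{aligned} \tag{4}$$

Square brackets denote jumps across $\Sigma$. The symbols $\nabla_u$, $\nabla_u^2$ and $\Delta_u$ denote the gradient, Hessian and Laplacian on the unit sphere.

A state is called **stable** in a region if $D(\mathbf v)=0$ and $Q(\mathbf v)\ge0$ for every such $\mathbf v$ that is bounded, has compact support in the region, and has square integrable gradient in each grain. Every local minimum of the energy is stable, whatever history produced it.

A hysteresis loop of a material refers to samples much larger than the exchange length. We describe these by the large-body limit, which DeSimone (1993) used for energy minimizers. Take a bounded open set $\Omega$ and any sequence of stable states in the regions $L\Omega$, with $L\to\infty$. The microstructure may change with $L$, but the bounds on $A$, $M_s$, $\varphi$ and on the mean square of $\mathbf h$ must be uniform. Rescaling to $\Omega$ replaces $A$ by $A/L^2$ and $J$ by $J/L$.

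Along a subsequence the local quantities have weak limits in $L^2(\Omega)$. These are their macroscopic averages, denoted by $\langle\cdot\rangle$. We call the pair $\mathbf M=\langle\mathbf m\rangle$, $\mathbf H=\langle\mathbf h\rangle$ a **bulk state**. Thus $\mathbf H$ is the internal field, and $\mathbf B=\mu_0(\mathbf H+\mathbf M)$. No periodicity or statistical assumption is made.

The composition enters through

$$M_0=\langle M_s\rangle,\qquad S^2=\langle M_s^2\rangle+\frac{4\langle K\rangle}{\mu_0},\qquad K(\mathbf x)=\frac14\max_{\mathbf u}\Delta_u\varphi(\mathbf x,\mathbf u)\ge0. \tag{5}$$

For easy-axis anisotropy, $\varphi=K_1(1-(\mathbf n\cdot\mathbf u)^2)$, this gives $K=K_1$. For easy-plane anisotropy it gives $K=|K_1|/2$. For lowest-order cubic anisotropy, $K=K_1$ if $K_1>0$ and $K=2|K_1|/3$ if $K_1<0$. In each of these cases $\varphi$ is a constant plus a spherical harmonic, so the maximum in Eq. (5) occurs at an easy direction.

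A **demagnetization curve** is a family of bulk states of one macroscopically uniform composition in uniform fields $\mathbf H=-H\mathbf e$, where $\mathbf e$ is a unit vector. From now on $H>0$ denotes the strength of the reverse field, and $M(H)$ is the volume mean of $\mathbf M\cdot\mathbf e$. We set

$$H_c=\sup\{H:M(H)\ge H\},\quad H_{ci}=\sup\{H:M(H)\ge0\},\quad (BH)_{\max}=\mu_0\sup_{H\ge0}H\,(M(H)-H). \tag{6}$$

These are the usual quantities, defined so as to allow jumps. The ordering $H_c\le H_{ci}$ is immediate.

## 3. Bounds on the demagnetization curve

### A. An inequality obeyed by every stable state

**Theorem 1.** *Every bulk state satisfies, almost everywhere,*

$$|\mathbf M|\le M_0,\qquad |\mathbf M|^2-2\,\mathbf H\cdot\mathbf M\le S^2. \tag{7}$$

*In particular, every point of a demagnetization curve with $M>0$ lies in the region*

$$M\le M_0,\qquad H\le H^*(M)\equiv\frac{S^2-M^2}{2M}. \tag{8}$$

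We need one standard fact, the div-curl lemma (Murat, 1978; Tartar, 1979). If a curl-free sequence and a divergence-free sequence converge weakly in $L^2$, their scalar product converges, in the sense of distributions, to the product of the limits. Apply it to $\mathbf h'=\mathbf h-\mathbf H$, whose weak limit is zero, and to $\mathbf h+\mathbf m$. For each smooth $\psi$ of compact support in $\Omega$ this gives

$$\int\psi^2\,\mathbf h'\cdot\mathbf m=-\int\psi^2|\mathbf h'|^2+o(1)\qquad(L\to\infty). \tag{9}$$

*Proof of Theorem 1.* The first inequality follows from $|\mathbf m|=M_s$. For the second we take a trace of the second variation, as in the classical argument of Earnshaw (1842), but over rotations of the spins. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be orthonormal and put $\mathbf v_i=\psi\,\mathbf e_i\times\mathbf u$. Then

$$\sum_i\mathbf v_i\otimes\mathbf v_i=\psi^2(I-\mathbf u\otimes\mathbf u),\qquad \sum_i|\nabla\mathbf v_i|^2=2|\nabla\psi|^2+2\psi^2|\nabla\mathbf u|^2,\qquad \sum_i|[\mathbf v_i]|^2=4\psi^2(1-c).$$

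In $\sum_iQ(\mathbf v_i)$ the terms containing $\nabla\mathbf u$ therefore cancel. So do the interface terms, for either sign of $J$. The anisotropy terms add up to $\int\psi^2\Delta_u\varphi\le4\int\psi^2K$.

For a real unit vector $\boldsymbol\xi$ and a complex vector $\mathbf a$ we have $\sum_i|\boldsymbol\xi\cdot(\mathbf e_i\times\mathbf a)|^2=|\mathbf a|^2-|\boldsymbol\xi\cdot\mathbf a|^2$. Plancherel's theorem then gives

$$\sum_i\|P(M_s\mathbf v_i)\|^2=\int\psi^2M_s^2-\|P(\psi\mathbf m)\|^2.$$

Hence every stable state, in a sample of any size, satisfies

$$\|P(\psi\mathbf m)\|^2\le\int\psi^2\big(M_s^2+4K+2\,\mathbf h\cdot\mathbf m\big)+4\int A|\nabla\psi|^2. \tag{10}$$

Now rescale and let $L\to\infty$ with $\psi$ fixed. The last term is $O(L^{-2})$. By Eq. (9), the upper limit of $\int\psi^2\mathbf h\cdot\mathbf m$ is at most $\int\psi^2\mathbf H\cdot\mathbf M$. The left side is weakly lower semicontinuous. Thus

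$$\|P(\psi\mathbf M)\|^2\le\int\psi^2\big(S^2+2\,\mathbf H\cdot\mathbf M\big). \tag{11}$$

Use Eq. (11) with $\psi=\chi\cos(t\boldsymbol\xi\cdot\mathbf x)$ and with $\psi=\chi\sin(t\boldsymbol\xi\cdot\mathbf x)$, where $\chi$ is smooth with compact support, and add the results. If $\mathbf F$ is the unitary Fourier transform of $\chi\mathbf M$, the left side becomes

$$\int\frac{|(\mathbf k+t\boldsymbol\xi)\cdot\mathbf F(\mathbf k)|^2}{|\mathbf k+t\boldsymbol\xi|^2}\,d\mathbf k .$$

As $t\to\infty$ this tends to $\int\chi^2(\boldsymbol\xi\cdot\mathbf M)^2$, by dominated convergence. Since $\chi$ is arbitrary, $(\boldsymbol\xi\cdot\mathbf M)^2\le S^2+2\mathbf H\cdot\mathbf M$ almost everywhere. A countable dense set of directions $\boldsymbol\xi$ gives Eq. (7). Averaging over the volume, and using the convexity of the square, gives Eq. (8). ∎

### B. Microstructures that fill the allowed region

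By a **composition** we now mean finitely many magnetic phases with prescribed volume fractions $f_p$, any remaining volume being non-magnetic. Each magnetic phase has $M_s>0$ and $A>0$. Its anisotropy energy is smooth and even, and $\Delta_u\varphi$ is largest at an absolute minimum of $\varphi$. All the cases listed after Eq. (5) qualify, as does $\varphi=0$.

**Theorem 2.** *Fix a composition, a coupling strength $J_0>0$ and a magnetizing field $H_m>0$. Let $0<M\le M_0$ and $0<H_1<H^*(M)$. Then there is a periodic microstructure of this composition, with $J=-J_0$ on its interfaces, having a state of mean magnetization $M\mathbf e$ which is*

*(i) the absolute minimum of the energy in the magnetizing field, $H=-H_m$, and*

*(ii) a strict local minimum for all $-H_m\le H\le H_1$.*

*If $M=M_0$, the microstructure has no antiferromagnetic interfaces.*

The minima are with respect to changes of bounded support, which in (ii) are also small in the maximum norm. Restricting the infinite medium to the regions $L\Omega$ gives bulk states. By (i) and (ii), the magnetized material keeps the magnetization $M$ up to the reverse field $H_1$. Together with Theorem 1, this shows that Eq. (8) describes exactly the attainable part of the second quadrant, up to its boundary.

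*Proof.* The structure is made of columns parallel to $\mathbf e=\mathbf e_3$. Its cross-section is a square lattice of small period $\varepsilon$.

In each square, place the non-magnetic material, if any, in a central square. Divide the rest into concentric square frames, two for each phase. These carry signs $s=\pm1$ and have area fractions $\frac12f_p(1\pm M/M_0)$. Place all negative frames inside all positive ones. Frames of equal sign are in perfect exchange contact, also across cell boundaries, and the interface between opposite signs has $J=-J_0$.

Cut every frame into four pieces along the diagonals of the square. Orient the crystal in each piece with an easy direction along $\mathbf e$, turning it by 90° about $\mathbf e$ from one piece to the next. The structure then has fourfold symmetry.

Consider the state $\mathbf u=s\mathbf e$, and put $\sigma=sM_s$. Then $\langle\sigma\rangle=M$ and $\langle\sigma^2\rangle=\langle M_s^2\rangle$. There are no magnetic charges, so $\mathbf h=-H\mathbf e$ satisfies Eq. (1).

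Write any other state as $s(\mathbf e+\mathbf w)$ with $|\mathbf e+\mathbf w|=1$, so that $\mathbf w\cdot\mathbf e=-|\mathbf w|^2/2$. Equation (2) gives, exactly,

$$\delta E=X+\int\big(\varphi(\mathbf e+\mathbf w)-\varphi(\mathbf e)\big)-\frac H2\int\sigma|\mathbf w|^2+\frac12\|P(\sigma\mathbf w)\|^2, \tag{12}$$

where

$$X=\int A|\nabla\mathbf w|^2+\frac{J_0}{2}\int_\Sigma|[\mathbf w]|^2 .$$

Divide space into cubes of side $\varepsilon$ that fit the lattice. Let $\mathbf w_j$ be the mean of $\mathbf w$ over the magnetic part of cube $j$, and let $\mathbf w_j^\perp$ be its part perpendicular to $\mathbf e$. Put $U=\varepsilon^3\sum_j|\mathbf w_j|^2$. Below, $C$ denotes constants independent of $\varepsilon$, of $\mathbf w$ and of $H\in[-H_m,H_1]$.

Appendix I proves two averaging estimates. For a fixed bounded symmetric matrix function $R$ on the unit cell, vanishing outside the grains,

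$$\Big|\int\mathbf w\cdot R(\mathbf x/\varepsilon)\mathbf w-\varepsilon^3\sum_j\mathbf w_j\cdot\langle R\rangle\mathbf w_j\Big|\le C\sqrt\varepsilon\,(X+U). \tag{13}$$

For the stray field,

$$\|P(\sigma\mathbf w)\|^2\ge\tfrac12\big(\langle M_s^2\rangle-M^2\big)\,\varepsilon^3\sum_j|\mathbf w_j^\perp|^2-C\sqrt\varepsilon\,(X+U). \tag{14}$$

Equation (13) implies $\int|\mathbf w|^2\le C(X+U)$, the integral being over the grains. Thus $X+U>0$ unless $\mathbf w=0$.

For (i), drop the anisotropy and stray-field terms from Eq. (12), since both are non-negative. Equation (13) gives

$$\delta E\ge X+\tfrac12H_mMU-C\sqrt\varepsilon\,(X+U),$$

which is positive for small $\varepsilon$.

For (ii), suppose $|\mathbf w|\le\eta\le1$ everywhere. The anisotropy integrand is $\frac12\nabla_u^2\varphi(\mathbf w^\perp,\mathbf w^\perp)+O(\eta|\mathbf w|^2)$. The cell average of this Hessian has trace $4\langle K\rangle$. By the fourfold symmetry it is $2\langle K\rangle$ times the identity in the plane. Also $|\mathbf w\cdot\mathbf e|\le\eta|\mathbf w|/2$, so $\varepsilon^3\sum_j|\mathbf w_j^\perp|^2\ge U-C\eta^2(X+U)$. Equations (12) to (14) now yield

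$$\delta E\ge X+\frac12\Big[2\langle K\rangle+\frac{\langle M_s^2\rangle-M^2}{2}-HM\Big]U-C(\eta+\sqrt\varepsilon)(X+U).$$

The square bracket equals $M(H^*(M)-H)$, which is at least $M(H^*(M)-H_1)>0$. Hence $\delta E>0$ for $\mathbf w\ne0$ when $\varepsilon$ and $\eta$ are small. If $M=M_0$, the negative frames are absent. ∎

### C. The largest $H_c$ and the largest energy product

**Corollary 1.** *Over all microstructures of a given composition,*

$$\sup H_c=\min\Big(M_0,\ \frac{S}{\sqrt3}\Big), \tag{15}$$

$$\sup\frac{(BH)_{\max}}{\mu_0}=\begin{cases}M_0^2/4, & S^2\ge2M_0^2,\\[4pt] \dfrac{(S^2-M_0^2)(3M_0^2-S^2)}{4M_0^2}, & \sqrt3\,M_0^2\le S^2\le2M_0^2,\\[10pt] \big(1-\sqrt3/2\big)\,S^2, & S^2\le\sqrt3\,M_0^2.\end{cases} \tag{16}$$

*Ferromagnetic exchange alone suffices to approach the first two values in Eq. (16), and the value in Eq. (15) when $S^2\ge3M_0^2$.*

*Proof.* If $M\ge H\ge0$, Theorem 1 gives $H\le M_0$ and $3H^2\le M^2+2HM\le S^2$. Conversely, for $M=\min(M_0,S/\sqrt3)$ we have $H^*(M)\ge M$. Theorem 2, with $H_1$ approaching $M$, then gives Eq. (15).

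At fixed $M>0$, the largest value of $H(M-H)$ allowed by Eq. (8) occurs at $H=\min(M/2,H^*(M))$. It equals $M^2/4$ if $M^2\le S^2/2$. Otherwise it equals

$$S^2-\frac{3M^2}{4}-\frac{S^4}{4M^2}.$$

The resulting function of $M$ increases up to $M^2=S^2/\sqrt3$ and decreases afterwards. The best choice is therefore $M=\min(M_0,3^{-1/4}S)$, which gives the right side of Eq. (16). Theorem 2 shows that this value is approached. In the cases named in the last sentence of the corollary, the best choice is $M=M_0$. ∎

### D. Absence of a ceiling for $H_{ci}$

**Corollary 2.** *For every composition, including those with no crystal anisotropy, there are microstructures with $H_{ci}$ arbitrarily large and, at the same time, $H_c$ arbitrarily small.*

*Proof.* Take any $H_1>M_0$. Since $H^*(M)\to\infty$ as $M\to0$, Theorem 2 applies for every sufficiently small $M$. The demagnetization curve is flat up to $H_1$, so $H_{ci}\ge H_1$. Beyond $H_1$ we have $M(H)\le M_0<H$. Hence $H_c=M$. ∎

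The mechanism is the one familiar from ferrimagnets near compensation (see, e.g. Coey, 2010). The field acts on the small net moment, while all the material contributes to the restoring torque. Here the stray field alone is enough to supply that torque.

### E. A ceiling for $H_{ci}$ when all exchange is ferromagnetic

Theorem 1 places no limit on the field at $M=0$. It leaves open whether pinned walls or topological textures could hold an ordinary ferromagnet at $M\ge0$ in an arbitrarily strong reverse field. The next result excludes this.

**Theorem 3.** *Suppose $J\ge0$ on all interfaces and $\varphi=K(1-(\mathbf n\cdot\mathbf u)^2)$, with arbitrary $K(\mathbf x)\ge0$ and easy axes $\mathbf n(\mathbf x)$. Then every point of a demagnetization curve with $H\ge0$ satisfies*

$$H\,(M_0+M)^2\le M_0\Big(4\langle M_s^2\rangle+\frac{8\langle K\rangle}{\mu_0}\Big),\qquad\text{so that}\qquad H_{ci}\le\frac{4\langle M_s^2\rangle+8\langle K\rangle/\mu_0}{M_0}. \tag{17}$$

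*For a single magnetic phase, with any texture and porosity and with anisotropy field $H_K=2K/\mu_0M_s$,*

$$H_{ci}\le\frac{25}{12}H_K+\frac52M_s. \tag{18}$$

*For any other anisotropy, Eq. (17) holds with $8K$ replaced by $8K+\max_{\mathbf u}|\nabla_u\varphi|$.*

The proof uses conformal vector fields on the sphere as test variations. This idea comes from the theory of harmonic maps (Leung, 1982; Schoen & Uhlenbeck, 1984). We combine them with rotations so that every test field vanishes on the spins that have already reversed.

*Proof.* Take $\mathbf e_3=\mathbf e$, and put $z=\mathbf u\cdot\mathbf e$, $\rho=1+z$ and $\mathbf Z=\mathbf e-z\mathbf u$. Define four fields perpendicular to $\mathbf u$:

$$\sqrt2\,\mathbf Y_i=\rho\,\mathbf e_i-u_i(\mathbf u+\mathbf e)\quad(i=1,2,3),\qquad \sqrt2\,\mathbf Y_4=\mathbf e\times\mathbf u.$$

For $\mathbf a\perp\mathbf u$, the first three contribute $\rho^2|\mathbf a|^2+(\mathbf e\cdot\mathbf a)^2$ to $2\sum_i(\mathbf Y_i\cdot\mathbf a)^2$. The fourth contributes $(1-z^2)|\mathbf a|^2-(\mathbf e\cdot\mathbf a)^2$. Therefore

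$$\sum_i\mathbf Y_i\otimes\mathbf Y_i=\rho\,(I-\mathbf u\otimes\mathbf u),\qquad\sum_i|\mathbf Y_i|^2=2\rho. \tag{19}$$

For two directions $\mathbf u^\pm$ with scalar product $c$, direct multiplication gives

$$2\sum_i\mathbf Y_i^+\cdot\mathbf Y_i^-=\rho^+\rho^-+c\,(1+c+z^++z^-)+(c-z^+z^-)=(1+c)(1+c+z^++z^-).$$

It follows that

$$\sum_i|\mathbf Y_i^+-\mathbf Y_i^-|^2=(1-c)(3+c+z^++z^-),\qquad\sum_i|\nabla\mathbf Y_i|^2=(2+z)|\nabla\mathbf u|^2. \tag{20}$$

The second identity is the infinitesimal form of the first, since $|\mathbf u^+-\mathbf u^-|^2=2(1-c)$.

Stability implies

$$\sum_{i=1}^4Q(\psi\mathbf Y_i)-D(\psi^2\mathbf Z)\ge0. \tag{21}$$

We evaluate the five kinds of terms in Eq. (21).

*Exchange in the grains.* By Eqs. (19) and (20), the four second variations give

$$2\int A\big(2\rho|\nabla\psi|^2+\nabla(\psi^2)\cdot\nabla z-\psi^2z|\nabla\mathbf u|^2\big).$$

The first variation consists of exactly the last two of these terms. What remains is $4\int A\rho|\nabla\psi|^2$, which tends to zero in the bulk limit.

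*Interfaces.* The second variations give $J\psi^2(1-c)(c-1-z^+-z^-)$. Since $[\mathbf u]\cdot[\mathbf Z]=-(1-c)(z^++z^-)$, the total is

$$-\int_\Sigma J\psi^2(1-c)^2\le0.$$

This is the only place where the sign of $J$ is used.

*Anisotropy.* The integrand is $\psi^2(\rho\Delta_u\varphi-\mathbf Z\cdot\nabla_u\varphi)$. Write $\mathbf n\cdot\mathbf u=\cos\alpha$ and note that $|\mathbf Z|^2=\rho(2-\rho)$. Then

$$\rho\Delta_u\varphi-\mathbf Z\cdot\nabla_u\varphi\le K\Big(\rho+3\rho\cos2\alpha+\sqrt{\rho(2-\rho)}\,|\sin2\alpha|\Big)\le K\Big(\rho+\sqrt{8\rho^2+2\rho}\Big)\le K\,\frac{2+23\rho}{6}.$$

The last step is equivalent to $(\rho-2)^2\ge0$. For a general anisotropy the left side is at most $8K+\max|\nabla_u\varphi|$.

*Local field.* The integrand is $\psi^2M_s\,\mathbf h\cdot\big((2+z)\mathbf u+\mathbf e\big)$. With $\mathbf h=-H\mathbf e+\mathbf h'$ it becomes

$$\psi^2\big(-HM_s\rho^2+4\,\mathbf h'\cdot\mathbf m+M_s\,\mathbf h'\cdot\mathbf g\big),\qquad\mathbf g=(z-2)\mathbf u+\mathbf e.$$

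Here $|\mathbf g|^2=(1-z)(5-3z)\le8(2-\rho)$. By Eq. (9), $4\mathbf h'\cdot\mathbf m$ may be replaced by $-4|\mathbf h'|^2$ in the limit, and

$$-4|\mathbf h'|^2+M_s\,\mathbf h'\cdot\mathbf g\le\frac{M_s^2|\mathbf g|^2}{16}\le M_s^2\,\frac{2-\rho}{2}.$$

*Stray field of the variations.* Since $P$ is a projection, these terms total at most $2\int\psi^2\rho M_s^2$.

Insert the five results in Eq. (21) and let $L\to\infty$. As $\psi$ is arbitrary,

$$H\langle M_s\rho^2\rangle\le\tfrac16\big\langle K(2+23\rho)\big\rangle+\tfrac12\big\langle M_s^2(2+3\rho)\big\rangle. \tag{22}$$

Average this also over $\Omega$. Then $\langle M_s\rho\rangle=M_0+M$, and the Cauchy-Schwarz inequality gives $\langle M_s\rho^2\rangle\ge(M_0+M)^2/M_0$. Using $\rho\le2$ on the right proves Eq. (17). The version for general anisotropy follows in the same way.

For a single magnetic phase put $r=1+M/M_0$. Equation (22) gives

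$$Hr^2\le\frac{2+23r}{12}H_K+\frac{2+3r}{2}M_s.$$

The right side divided by $r^2$ decreases with $r$, and $M\ge0$ means $r\ge1$. This proves Eq. (18). ∎

## 4. Comparison with the known limits

**Dense single-phase magnets.** Here $M_0=M_s$ and $S^2=(1+4\kappa^2)M_s^2$, where $\kappa=(K/\mu_0M_s^2)^{1/2}$ is the hardness parameter (see Skomski & Coey, 2016). At saturation $H^*=H_K$, the classical nucleation field. Equation (16) shows that $\mu_0M_s^2/4$ can be approached if and only if $\kappa\ge1/2$. This criterion is known for the ideal square loop. It is now seen to be necessary for every microstructure, and Eq. (16) gives the exact loss when it fails. Likewise, $H_c$ can approach $M_s$ if and only if $\kappa\ge1/\sqrt2$.

**Hard-soft composites.** At saturation,

$$H^*(M_0)=\frac{2\langle K\rangle}{\mu_0M_0}+\frac{\langle M_s^2\rangle-M_0^2}{2M_0}. \tag{23}$$

The first term is the fine-scale nucleation field of Skomski & Coey (1993). The second is the shape anisotropy of columns. For one phase at packing fraction $f$ it reduces to Néel's $(1-f)M_s/2$. Theorem 1 shows that no geometry improves on their sum, and it extends the limit to all unsaturated states. When $S^2\ge\sqrt3M_0^2$, fine, aligned, ferromagnetically coupled columns therefore approach the largest energy product possible in any microstructure.

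**Magnets without crystal anisotropy.** For one phase at packing fraction $f$ we have $M_0=fM_s$ and $S^2=fM_s^2$. The packed-rod model, a square loop with Néel's coercivity, thus gives the optimal energy product when $f\le1/\sqrt3$. For denser packing it does not. Table 1 compares the values after optimization over $f$.

**Table 1.** Limits for a bulk magnet made from one phase with $K=0$. The values in brackets are for $\mu_0M_s=2.4$ T.

| Quantity | Bound from $B=\mu_0(H+M)$ | Best value in the packed-rod model | Supremum over all microstructures |
|---|---|---|---|
| $H_c$ | $M_s$ | $M_s/3$, at $f=1/3$ | $M_s/\sqrt3$ |
| $(BH)_{\max}$ | $\mu_0M_s^2/4$ (1146 kJ/m³) | $\mu_0M_s^2/12$, at $f=2/3$ (382 kJ/m³) | $(1-\sqrt3/2)\mu_0M_s^2$ (614 kJ/m³) |
| $H_{ci}$ | none | $M_s/2$, as $f\to0$ | infinite; at most $5M_s/2$ if $J\ge0$ |

The structure that approaches the largest energy product has no voids. A fraction $(1-3^{-1/4})/2\approx12\%$ of its volume consists of reversed columns. A reversed column has twice the magnetization contrast of an empty one, so it provides more shape anisotropy for the same loss of remanence.

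## 5. Conclusions and open questions

The two coercivities differ in more than their order. The composition of a magnet fixes an exact ceiling for $H_c$, Eq. (15), and for the energy product, Eq. (16). Both depend only on the two numbers $M_0$ and $S$, and neither depends on the exchange constants. The composition fixes no ceiling for $H_{ci}$ unless the sign of the exchange is restricted, in which case Eq. (17) applies. A large $H_{ci}$ is therefore no evidence of a large $H_c$, or even of the presence of a hard phase.

These are statements about the continuum model of Section 2. That model omits chiral exchange, anisotropy concentrated on interfaces, magnetoelastic coupling and thermal activation. The structures of Theorem 2 are infinite periodic media, representing a closed magnetic circuit. Those with reversed columns are required to be fine compared with $J_0/\mu_0M_s^2$, which is about a nanometre for Fe-Co with a coupling of a few mJ/m². They show that the bounds cannot be lowered within the model, but they are not a practical route to 614 kJ/m³.

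Two questions remain open for purely ferromagnetic exchange. First, Eqs. (15) and (16) are still upper bounds in that class, but we have proved them sharp there only in the ranges stated in Corollary 1. In particular, we have not decided whether $\mu_0M_s^2/12$ can be exceeded without antiferromagnetic interfaces. Second, the ceilings on $H_{ci}$ in Eqs. (17) and (18) are not claimed to be optimal, and their best constants are unknown.

## Appendix I. Proof of the averaging estimates (13) and (14)

Fix a unit of length and let $\varepsilon\le1$. Let $\bar{\mathbf w}$ be the function equal to $\mathbf w_j$ on the whole of cube $j$, so that $\|\bar{\mathbf w}\|^2=U$. Write $j\sim l$ if cubes $j$ and $l$ touch.

The magnetic part of a block of $3\times3\times3$ cubes is a finite union of Lipschitz pieces, connected through common faces. A field on it with zero gradient and zero jumps is constant. The usual compactness argument therefore gives a Poincaré inequality on the block. After scaling, it bounds the squared $L^2$ distance of $\mathbf w$ from its block mean by

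$$C\Big(\varepsilon^2\int|\nabla\mathbf w|^2+\varepsilon\int_\Sigma|[\mathbf w]|^2\Big).$$

Summing over the blocks centred on all cubes gives

$$\int_{\text{grains}}|\mathbf w-\bar{\mathbf w}|^2+\varepsilon^3\sum_{j\sim l}|\mathbf w_j-\mathbf w_l|^2\le C\varepsilon X. \tag{A1}$$

Replacing $\mathbf w$ by $\bar{\mathbf w}$ in $\int\mathbf w\cdot R\mathbf w$ thus causes an error of at most

$$C\big(\sqrt{\varepsilon XU}+\varepsilon X\big)\le C\sqrt\varepsilon\,(X+U). \tag{A2}$$

This proves Eq. (13).

For Eq. (14) we use the cell potentials of periodic homogenization; see Alouges & Di Fratta (2015) for composites in perfect exchange contact. On the unit square, let $\theta_1$ and $\theta_2$ be the periodic $H^1$ solutions, with mean zero, of $\Delta\theta_a=\partial_a\sigma$. In terms of the Fourier coefficients $\sigma_{\mathbf k}$,

$$T_{ab}\equiv\langle\sigma\,\partial_b\theta_a\rangle=\langle\nabla\theta_a\cdot\nabla\theta_b\rangle=\sum_{\mathbf k\ne0}|\sigma_{\mathbf k}|^2\frac{k_ak_b}{|\mathbf k|^2}=\tfrac12\big(\langle M_s^2\rangle-M^2\big)\delta_{ab}. \tag{A3}$$

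The last equality holds because the trace is the variance of $\sigma$ and the cell has fourfold symmetry.

Let $\tilde{\mathbf w}$ be the convolution of $\bar{\mathbf w}$ with a standard smooth mollifier of radius $\varepsilon$. On cube $j$,

$$|\tilde{\mathbf w}-\mathbf w_j|+\varepsilon|\nabla\tilde{\mathbf w}|\le C\max_{l\sim j}|\mathbf w_l-\mathbf w_j|.$$

Define

$$\Theta=\varepsilon\sum_{a=1}^2\theta_a(\mathbf x/\varepsilon)\,\tilde w_a,\qquad\mathbf G=\sum_{a=1}^2(\nabla\theta_a)(\mathbf x/\varepsilon)\,\bar w_a.$$

Then $\Theta$ has compact support and $\|\mathbf G\|^2\le CU$. By Eq. (A1), $\|\nabla\Theta-\mathbf G\|^2\le C\varepsilon X$. Since $P$ projects onto gradients,

$$\|P(\sigma\mathbf w)\|^2\ge2\int\sigma\mathbf w\cdot\nabla\Theta-\|\nabla\Theta\|^2\ge2\int\sigma\bar{\mathbf w}\cdot\mathbf G-\|\mathbf G\|^2-C\sqrt\varepsilon\,(X+U),$$

where the error is again bounded as in Eq. (A2). Integrating cube by cube, the first two terms on the right equal $\varepsilon^3\sum_j\mathbf w_j^\perp\cdot T\mathbf w_j^\perp$. With Eq. (A3), this is Eq. (14). ∎
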